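\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ww}{\mathfrak w}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fl}{F_{\rm lin}}
\newcommand{\Fp}{F_{\rm per}}
\newcommand{\Fe}{F_{\rm err}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Random walk in cooling random environment:\\
a recurrence criterion and the minimal cooling rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
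\maketitle

\begin{abstract}
We study Sinai's walk with an environment that is resampled at deterministic
times. First, we show that recurrence is equivalent to the divergence of a
series, for every uniformly elliptic recurrent environment law and every
choice of resampling times. Second, we show that the annealed mean of Sinai's
walk after $n$ steps is $(\frac89\kappa_3\sigma^{-4}+o(1))\log n$, where
$\sigma^2$ and $\kappa_3$ are the second and third moments of the increments
of the potential. For $\kappa_3\neq0$ this identifies the slowest cooling that
preserves recurrence. If $T_k$ is the lifetime of the $k$-th environment, then
the threshold is $\log T_k\sim c_*\sqrt{k/\log\log k}$, with an explicit
constant $c_*$.
\end{abstract}

\tableofcontents

\section{Introduction, main results and discussion}

\subsection{Background and outline}

Random Walk in Cooling Random Environment (RWCRE) was introduced by Avena and
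den Hollander~\cite{AdH}. It behaves as a Random Walk in Random Environment
(RWRE) for $T_1$ steps, continues in a fresh environment for $T_2$ steps, and
so on. Its limit laws are known in most regimes \cite{ACCH,ACP,CPX}. Its
recurrence is less well understood.

Avena, Chino, da Costa and den Hollander~\cite{ACCH} proved that a transient
RWRE stays transient when $T_k\to\infty$. For a recurrent RWRE they proved that
recurrence survives when the environment law is symmetric, or when
\begin{equation}\label{old}
\liminf_{k\to\infty}k^{-\gamma}\log T_k>0\quad\text{for some }\gamma>\tfrac34 .
\end{equation}
They also constructed an example in which recurrence is lost, and asked for a
necessary and sufficient condition. The 2026 survey by Avena and
da Costa~\cite[Section 4]{AC} lists this problem as open, together with the
problem of finding the minimal cooling rate. We solve the first problem for all
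recurrent laws, and the second for all recurrent laws with $\kappa_3\ne0$.

Sections~\ref{s:rwre}--\ref{s:rwcre} define the models. The results for RWCRE
are in Section~\ref{s:main}, and the new estimates for RWRE on which they rest
are in Section~\ref{s:aux}. Section~\ref{s:disc} contains a discussion. The
results for RWCRE are proved in Sections~\ref{s:test}--\ref{s:rate}, and those
for RWRE in Appendices~\ref{A}--\ref{B}. Constants $c,C\in(0,\infty)$ may
depend on the environment law and may change between occurrences.

\subsection{RWRE: Basic facts}\label{s:rwre}

Let $(\omega(x))_{x\in\Z}$ be i.i.d.\ with a non-degenerate law $\alpha$, and
write $\langle\cdot\rangle$ for averages under $\alpha$. Given $\omega$, the
RWRE $(Z_n)$ jumps from $x$ to $x+1$ with probability $\omega(x)$, and to $x-1$
otherwise. Put $\rho_x:=(1-\omega(x))/\omega(x)$ and $\xi_x:=\log\rho_x$.
Throughout the paper, $\alpha$ is \emph{uniformly elliptic} and
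\emph{recurrent} (Solomon~\cite{Sol}):
\[
|\xi_x|\le\bb\ \text{ for some }\bb<\infty,\qquad \langle\xi\rangle=0 .
\]
We use $P,E$ for the annealed law with $Z_0=0$, and for auxiliary random
variables. Set
\[
\sigma^2:=\langle\xi^2\rangle,\qquad \kappa_3:=\langle\xi^3\rangle,\qquad
m(n):=E[Z_n],\qquad v(n):=\Var Z_n .
\]
The \emph{mirror law} $\tilde\alpha$ is the law of $1-\omega(0)$. It turns $\xi$
into $-\xi$ and $Z$ into $-Z$. Quantities computed under $\tilde\alpha$ carry a
tilde.

\begin{proposition}[\bf Sinai--Kesten limit \cite{Sin,Kes}]\label{SK}
Under $P$, $\sigma^2Z_n/\log^2n$ converges in law to a random variable $V$ with
density
$\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\exp[-(2j+1)^2\pi^2|x|/8]$.
\end{proposition}

Thus $V$ is symmetric, has variance $\sigma_V^2=61/45$, and satisfies
$P(V\ge x)\asymp e^{-\pi^2x/8}$ for $x\ge0$. Its density is half the probability
that Brownian motion stays in $[-1,1]$ up to time $|x|$. The exit time is a sum
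of independent exponential variables, so the density is log-concave.

\subsection{RWCRE: Cooling}\label{s:rwcre}

A \emph{cooling map} is a sequence of integers $0=\tau(0)<\tau(1)<\cdots$, with
increments $T_k:=\tau(k)-\tau(k-1)$. No growth of $T_k$ is assumed. Under the
annealed law, the RWCRE $(X_n)$ starts at $0$, and its \emph{pieces}
\[
\big(X_{\tau(k-1)+n}-X_{\tau(k-1)}\big)_{0\le n\le T_k},\qquad k\ge1,
\]
are independent and distributed as $(Z_n)_{0\le n\le T_k}$. The pair
$(\alpha,\tau)$ is \emph{recurrent} if $X$ visits $0$ infinitely often a.s.
Almost sure statements hold under the annealed law if and only if they hold
under almost every quenched law.

\subsection{Main results for RWCRE}\label{s:main}

\subsubsection{Recurrence versus transience}

Put $v_k:=v(T_k)$, $\bar v_k:=\max_{j\le k}v_j$ and
\[
M_k:=\sum_{j\le k}m(T_j),\qquad s_k^2:=\sum_{j\le k}v_j,\qquad
b_k:=\max\Big\{s_k,\inf_{j\ge k}|M_j|\Big\},\qquad \phi_k:=\frac{b_k}{s_k}.
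\]
So $M_k$ and $s_k^2$ are the mean and the variance of $X_{\tau(k)}$. With
$V_1,V_2,\dots$ independent copies of $V$, define
\[
g_k:=\frac{\sqrt{v_k}}{\sigma_V}V_k,\qquad G_k:=\sum_{j\le k}g_j,\qquad
\cS:=\sum_{k\ge1}\min\Big\{\frac{v_k\phi_k^2}{s_k^2},\frac{v_k}{\bar v_k}\Big\}
\,P(G_k\ge b_k).
\]
The series $\cS$ depends on $(\alpha,\tau)$ only through the means and variances
of the pieces.

\begin{theorem}[\bf Recurrence criterion]\label{T1}
For every cooling map $\tau$, the pair $(\alpha,\tau)$ is recurrent if and only
if $\cS=\infty$. More precisely:
\begin{itemize}
\item[\rm(a)] If $\cS=\infty$, then $\limsup X_n=\infty$ and
$\liminf X_n=-\infty$ a.s.
\item[\rm(b)] If $\cS<\infty$, then $M_k$ tends to $\infty$ or to $-\infty$, and
$X_n$ has the same limit a.s.
\end{itemize}
\end{theorem}

When no piece is too large, the criterion takes the form of the classical
Kolmogorov test.

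\begin{corollary}[\bf Gaussian form of the criterion]\label{C1}
Suppose that $v_k\le s_k^{2-\eta}$ for some $\eta>0$ and all large $k$. Then
$(\alpha,\tau)$ is recurrent if and only if
$\sum_k (v_k/s_k^2)\,\phi_k\,e^{-\phi_k^2/2}=\infty$.
\end{corollary}

\subsubsection{The minimal cooling rate}

Define
\[
c_*:=\frac89\sqrt{\frac{30}{61}}\;\frac{|\kappa_3|}{\sigma^2}.
\]

\begin{theorem}[\bf Minimal cooling rate]\label{T2}\mbox{}
\begin{itemize}
\item[\rm(a)] The pair $(\alpha,\tau)$ is recurrent for every $\tau$ such that
\[
\liminf_{k\to\infty}\frac{\log T_k}{\sqrt{k/\log\log k}}>c_* .
\]
\item[\rm(b)] Suppose that $\kappa_3\ne0$, that $T_k\to\infty$, that $\log T_k$
is regularly varying in $k$, and that
\[
\limsup_{k\to\infty}\frac{\log T_k}{\sqrt{k/\log\log k}}<c_* .
\]
Then $X_n\to{\rm sign}(\kappa_3)\,\infty$ a.s.
\end{itemize}
\end{theorem}

For instance, let $\kappa_3\neq0$ and $\log T_k\sim k^\gamma$ with $\gamma>0$.
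Then RWCRE is recurrent exactly when $\gamma\ge\frac12$, to be compared with
\eqref{old}. Polynomial cooling, $T_k\sim k^\beta$ with $\beta>0$, destroys
recurrence for every law with $\kappa_3\ne0$.

\subsection{Auxiliary properties of RWRE}\label{s:aux}

Condition \eqref{old} was derived in \cite{ACCH} from the bound
$m(n)=O(\log^{4/3+\eta}n)$, $\eta>0$. The next theorem gives the true behaviour.

\begin{theorem}[\bf Mean displacement]\label{T3}
\[
\lim_{n\to\infty}\frac{E[Z_n]}{\log n}=A:=\frac{8\kappa_3}{9\sigma^4}.
\]
\end{theorem}

We also need a quantitative version of Proposition~\ref{SK}.

\begin{theorem}[\bf Rate of convergence and tails]\label{T4}
Let $n\ge1$, $L:=\log(1+n)$ and $Z_n^*:=\max_{j\le n}|Z_j|$. For all $t\in\R$
and $x\ge0$:
\begin{itemize}
\item[\rm(I)] $|E[e^{it\sigma^2Z_n/L^2}]-E[e^{itV}]|\le C|t|(1+|t|)/L$.
\item[\rm(II)] $P(Z_n^*\ge xL^2)\le Ce^{-cx}$.
\item[\rm(III)] $P(\sigma^2Z_n^*\ge xL^2)\le Ce^{-\pi^2x/8}+C/L$.
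\end{itemize}
\end{theorem}

\subsection{Discussion and open problems}\label{s:disc}

\paragraph{Origin of the threshold.}
A piece of length $T$ has mean of order $\log T$ and standard deviation of order
$\log^2T$. After $k$ comparable pieces, the ratio $\phi_k$ is therefore of order
$\sqrt k/\log T_k$. The threshold is reached when $\phi_k$ matches the factor
$\sqrt{2\log\log k}$ from the law of the iterated logarithm.
Theorem~\ref{T1} is a test of Kolmogorov--Erd\H os--Feller type \cite{Fel}. It
involves the law of $V$ because a single piece may carry much of the variance.

\paragraph{Related work.}
Theorems~\ref{T3} and \ref{T4}(I) concern corrections to the Sinai--Kesten
limit. For a local version of the limit itself, see Devulder~\cite{Dev}. Martin
and Nagel~\cite{MN} resample the environment with probability $p$ at each step,
and obtain the speed $p^2\sum_nm(n)(1-p)^{n-1}$. By Theorem~\ref{T3}, for
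recurrent $\alpha$ this speed is $(A+o(1))\,p\log(1/p)$ as $p\downarrow0$.

\paragraph{Methods.}
The generating function of RWRE is governed by the random M\"obius recursion of
Derrida and Hilhorst~\cite{DH}. The description of its stationary law through
two half-line chains underlies the work on its Lyapunov exponent by Giacomin and
Greenblatt~\cite{GG} and by Collin, Giacomin, Greenblatt and Hu~\cite{CGGH}. We
use that picture, together with a uniqueness theorem of Babillot, Bougerol and
\'Elie~\cite{BBE}. The shift $\kappa_3/3\sigma^2$ in Lemma~\ref{sym} is the
analogue of a term in Siegmund's corrected diffusion approximation~\cite{Sie}.
We return to fixed times with the contour method of Flajolet and
Odlyzko~\cite{FO}.

\paragraph{Open problems.}
\begin{itemize}
\item ({\bf Vanishing third moment}). If $\alpha$ is non-symmetric and
$\kappa_3=0$, then Theorems~\ref{T1} and \ref{T2}(a) still apply. However, we
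only know that $m(n)=o(\log n)$, so we do not identify the minimal cooling rate
in this case.
\item ({\bf Ellipticity}). We have not tried to relax the boundedness of $\xi$.
\end{itemize}

\section{Proofs: Recurrence versus transience}\label{s:test}

In Sections~\ref{s:test}--\ref{s:rate} we take Theorems~\ref{T3}--\ref{T4} for
granted. Write $L_k:=\log(1+T_k)$ and $Y_k:=X_{\tau(k)}-X_{\tau(k-1)}$, and let
$Y_k^*$ be the largest absolute value attained by the $k$-th piece. Put
\[
\lambda_k:=\min\{b_k/s_k^2,\bar v_k^{-1/2}\},\qquad w_k:=v_k\lambda_k^2,\qquad
I_k:=\lambda_kb_k,\qquad p_k:=P(G_k\ge b_k).
\]
Then $\cS=\sum w_kp_k$, $w_k\le1$, $\lambda_k\ge1/s_k$ and $I_k\ge\phi_k$. The
sequence $b_k$ is non-decreasing. We repeatedly use that
$\sum v_k/(s_k^2\log^2(2+s_k))<\infty$.

\subsection{Replacing the pieces by Sinai--Kesten variables}

\begin{lemma}[\bf One piece]\label{piece}
Let $\varsigma:=\sigma_V^2/\sigma^4$.
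\begin{itemize}
\item[\rm(i)] $|m(T_k)|\le CL_k$, $v_k\asymp L_k^4$,
$v_k=\varsigma L_k^4(1+O(L_k^{-1/8}))$ and $E[(Y_k^*)^4]\le Cv_k^2$.
\item[\rm(ii)] There is a coupling with
$E[(m(T_k)-Y_k-g_k)^2]\le Cv_kL_k^{-1/4}$.
\item[\rm(iii)] $P(Y_k^*\ge x)\le CP(g_k\ge x)+C/L_k$ for all $x\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $v(n)>0$ for all $n\ge1$, we may assume that $L=L_k$ is large. Letting
$t\to0$ in Theorem~\ref{T4}(I) gives the bound on the mean. By Esseen's smoothing
inequality with cut-off $L^{1/3}$, the distribution functions of
$-\sigma^2Y_k/L^2$ and $V$ differ by $O(L^{-1/3})$. Both variables have
exponential tails, by Theorem~\ref{T4}(II). Hence, under the quantile coupling,
their mean distance is $O(L^{-1/3}\log L)$ and their mean square distance is
$O(L^{-1/4})$. Together with Theorem~\ref{T4}(II), this gives (i) and (ii).

For $x\le L^2\log^2L$, replacing $L^2/\sigma^2$ by $\sqrt{v_k}/\sigma_V$ in
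Theorem~\ref{T4}(III) changes the exponent by $O(1)$, which gives (iii). For
larger $x$ the left-hand side of (iii) is $O(1/L)$.
\end{proof}

Call $k$ \emph{big} if $v_k>s_k^{7/4}$, and \emph{small} otherwise.

\begin{lemma}[\bf Coupling]\label{couple}
The pieces and the variables $g_k$ can be coupled so that
\begin{equation}\label{cpl}
X_{\tau(k)}=M_k-G_k+o(s_k^{0.95})\quad\text{a.s.}
\end{equation}
In this coupling the pairs {\rm(}$k$-th piece, $g_k${\rm)} with $k$ big are
independent of each other and of all variables with a small index.
\end{lemma}

\begin{proof}
For big $k$ use independent copies of the coupling in Lemma~\ref{piece}(ii). The
errors are centred, with variance at most
$Cv_k^{15/16}\le Cv_ks_k^{-7/64}$. Since
$\sum v_ks_k^{-7/64-1.9}<\infty$, Kolmogorov's convergence theorem and
Kronecker's lemma show that their partial sums are $o(s_k^{0.95})$.

For small $k$, embed both sequences $(m(T_k)-Y_k)$ and $(g_k)$ in one further
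Brownian motion by Skorokhod's method. In each embedding the time increments are
independent, with mean $v_k$ and second moment at most $Cv_k^2$. Since
$\sum_{\rm small}v_k^2s_k^{-3.78}\le\sum v_ks_k^{-2.03}<\infty$, both clocks are
within $o(s_k^{1.89})$ of their common mean, which is at most $s_k^2$. The usual
bound on Brownian increments shows that the two embedded sums differ by
$O(s_k^{0.945}\log s_k)$. Finally, sample each piece given its endpoint.
\end{proof}

\subsection{Tails of Sinai--Kesten mixtures}

The following bounds are of the type proved by Gluskin and Kwapie\'n~\cite{GK}.

\begin{lemma}\label{tails}
Let $W$ be a sum of finitely many of the $g_j$. Let $w$ be its variance and
$\bar w$ the largest variance of a term. Then $E[e^{\theta W}]\le e^{C\theta^2w}$
for $|\theta|\le c\bar w^{-1/2}$, and
\[
c\,e^{-CI}\le P(W\ge x)\le e^{-cI},\qquad
I:=\min\{x^2/w,\ x/\sqrt{\bar w}\},\quad x>0 .
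\]
\end{lemma}

\begin{proof}
The first claim holds term by term, and it implies the upper bound. By symmetry,
the largest term alone gives $P(W\ge x)\ge ce^{-Cx/\sqrt{\bar w}}$. It remains to
prove $P(W\ge x)\ge c^N$ for $N:=\lceil8x^2/w\rceil$. If $\bar w>w/2N$, then
$x/\sqrt{\bar w}\le N$ and we are done. Otherwise split the terms into $N$ groups
of variance at least $w/2N$. By the Paley--Zygmund inequality, each group exceeds
half its standard deviation with probability at least $c$. If all groups do so,
then $W\ge x$.
\end{proof}

Suppose now that $\phi_k\to\infty$. The function $\Psi_k(x):=-\log P(G_k\ge x)$
is convex, because $G_k$ is log-concave. By Lemma~\ref{tails},
$\Psi_k\asymp I_k$ on $[b_k/2,4b_k]$ for large $k$. Convexity gives
$(\Psi_k(x)-\log2)/x\le\Psi_k'(x)\le\Psi_k(2x)/x$ for $x>0$. Hence, for large $k$,
\begin{equation}\label{haz}
e^{-CI_k}\le p_k\le e^{-cI_k},\qquad
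\Psi_k'\ge c\lambda_k\ \text{on }[b_k/2,\infty),\qquad
\Psi_k'\le C\lambda_k\ \text{on }(-\infty,2b_k].
\end{equation}
Let $\cK:=\{k:\phi_k\le\log^2s_k\}$. For every $\tau$, Lemma~\ref{tails} gives
$w_kp_k\le(v_k/s_k^2)\phi_k^2e^{-c\phi_k}$, so that
\begin{equation}\label{offK}
\sum_{k\notin\cK}w_kp_k<\infty .
\end{equation}
For large $k\in\cK$ we have $1/\lambda_k\ge s_k/\log^2s_k\ge s_k^{0.95}$.

\subsection{An integral test for the mixtures}

\begin{proposition}\label{test}
Suppose that $\phi_k\to\infty$.
\begin{itemize}
\item[\rm(a)] If $\cS<\infty$, then for every $B>0$ a.s.\
$G_k<b_k-B/\lambda_k$ for all large $k$. Moreover, $p_k$ is summable along every
subsequence on which $s_k$ at least doubles at each step.
\item[\rm(b)] If $\cS=\infty$, then with positive probability
$G_k\ge b_k+1/\lambda_k$ for infinitely many $k\in\cK$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of {\rm(a)}]
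Fix a small $\delta\in(0,\frac12)$ and a large $k_0$, and let $k_{i+1}$ be the
first $k$ with $s_k^2-s_{k_i}^2>\delta\lambda_{k_i}^{-2}$. For a given $i$,
abbreviate $\lambda=\lambda_{k_i}$, $b=b_{k_i}$ and $p=p_{k_i}$.

\emph{One cell.} Let $k\ge k_i$ satisfy $s_k^2-s_{k_i}^2\le2\delta\lambda^{-2}$.
Then $s_k^2\le2s_{k_i}^2$, $\bar v_k\le\lambda^{-2}$ and $\lambda_k\ge\lambda/2$.
Put $\theta:=\Psi_{k_i}'(b)\asymp\lambda$. For $\delta$ small, convexity and
Lemma~\ref{tails} give
\begin{equation}\label{cell}
P(G_k\ge b+x)\le p\,e^{-\theta x}E[e^{\theta(G_k-G_{k_i})}]\le Cp\,e^{-\theta x},
\qquad x\in\R .
\end{equation}
By L\'evy's maximal inequality, the probability that $G_k\ge b_k-B/\lambda_k$
for some $k\in[k_i,k_{i+1})$ is at most
$2P(G_{k_{i+1}-1}\ge b-2B/\lambda)\le C_Bp$. Also $p_k\le Cp$ in this cell, and
the cell contains at most one index of a doubling subsequence. So both claims
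follow once $\sum_ip_{k_i}<\infty$.

\emph{Summation over cells.} It suffices to show that, for $k=k_{i+1}$,
\begin{equation}\label{rec}
p_k\le\tfrac12p+C\sum_{k_i<j\le k}w_jp_j .
\end{equation}
Suppose first that $v_k>\delta\lambda^{-2}$. Then $v_k/\bar v_k\ge\delta$ and
$s_k^2\le2s_{k_i}^2+v_k$. If $v_k\le s_{k_i}^2$, then
$v_kb_k^2/s_k^4\ge v_k\lambda^2/9$. If not, then
$v_kb_k^2/s_k^4\ge v_k/s_k^2\ge\frac13$. So $w_k\ge\delta/9$, and \eqref{rec}
holds.

Suppose next that $v_k\le\delta\lambda^{-2}$, so that \eqref{cell} applies to
$k$. If $b_k\ge b+B'/\lambda$, with $B'$ a large constant, then $p_k\le p/2$.
Otherwise, symmetry and \eqref{haz} give, for $k_i<j\le k$,
\[
p_j\ge\tfrac12P(G_{k_i}\ge b+B'/\lambda)\ge cp\ge c'p_k ,
\]
while $\sum_{k_i<j\le k}w_j\ge\delta/4$. This proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $E_k:=\{G_k\ge b_k\}$. We claim that, for every finite set of large indices,
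\begin{equation}\label{second}
\sum_{i\le j}w_iw_jP(E_i\cap E_j)\le C(\Sigma+\Sigma^2),\qquad
\Sigma:=\sum w_kp_k .
\end{equation}
By \eqref{haz}, the event $E_k':=\{G_k\ge b_k+1/\lambda_k\}\subset E_k$ has
probability at least $cp_k$. The second moment method, applied to
$\sum w_k\one_{E_k'}$, then shows that some $E_k'$ occurs with probability at
least $c$ whenever $\Sigma\ge1$. By \eqref{offK}, such index sets can be found
arbitrarily far out in $\cK$. This gives (b).

The diagonal in \eqref{second} contributes at most $\Sigma$. For $i<j$, put
$W:=G_j-G_i$ and $I:=\max\{I_i,I_j\}$. By symmetry,
$P(W\ge x)\le2P(G_j\ge x)$.

\emph{Distant pairs: $\lambda_jb_i\le1$.} Here $\lambda_j\le\lambda_i/I_i$, and
\eqref{haz} gives
\[
P(E_i\cap E_j)\le2p_jE\big[e^{C\lambda_jG_i};G_i\ge b_i\big]\le Cp_ip_j .
\]
These pairs contribute $O(\Sigma^2)$.

\emph{Counting the other pairs.} They satisfy $b_i\le b_j<Ib_i$. The indices $l$
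with $I_l\le N$ and $b_l\in[b,2b]$ have total weight
$\sum v_lI_l^2/b_l^2\le4N^2$, because $s_l\le2b$. So the partners of a given
index that have $I\le N$ have total weight $O(N^2\log N)$. Consequently, the
pairs with
\begin{equation}\label{easy}
P(E_i\cap E_j)\le C(p_i+p_j)e^{-cI}
\end{equation}
contribute $O(\Sigma)$. By \eqref{haz}, the bound \eqref{easy} holds when
$I_i/I_j$ or $I_j/I_i$ exceeds a large constant. When $I_i\asymp I_j$ and
$b_j\ge4b_i$, it follows from
\[
P(E_i\cap E_j)\le P(G_i\ge2b_i)+p_iP(W\ge b_j/2).
\]

\emph{Close pairs: $I_i\asymp I_j$ and $b_j<4b_i$.} Here
$\lambda_i\asymp\lambda_j$. Put $n:=\lambda_j^2(s_j^2-s_i^2)\le I_j$ and
$y:=\delta n/\lambda_j\le b_i/2$, with $\delta$ small. If $b_j-b_i\ge y$, then
\[
P(E_i\cap E_j)\le P(G_i\ge b_i+y/2)+p_iP(W\ge y/2)\le2p_ie^{-c\delta^2n}.
\]
If $b_j-b_i<y$, then
\[
p_j\ge P(G_i\ge b_i-y)\,P(W\ge2y)\ge c\,p_i\,e^{c\delta n-C\delta^2n}.
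\]
In both cases $P(E_i\cap E_j)\le C(p_i+p_j)e^{-cn}$, once $\delta$ is fixed small
enough. Comparison with $\int_0^\infty e^{-cu}du$ shows that
$\sum_jw_je^{-cn}\le C$ for fixed $i$, and that $\sum_iw_ie^{-cn}\le C$ for fixed
$j$. So close pairs also contribute $O(\Sigma)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

The events $\{\limsup X_n=\infty\}$ and $\{\liminf X_n=-\infty\}$ are tail events
of the pieces. So it is enough to show that they have positive probability.

\paragraph{The case $\liminf\phi_k<\infty$.}
Suppose that $\phi_k\le B$ for infinitely many $k$. For such $k$, every $j\le k$
with $s_j\ge s_k/2$ has $\phi_j\le2B$, and hence $p_j\ge c_B>0$. These $j$ have
total weight at least $\sum v_j/s_k^2\ge\frac34$. Therefore $\cS=\infty$.

Moreover, $|M_j|\le2Bs_j$ for infinitely many $j$, and
$P(\pm G_j\ge3Bs_j)\ge c_B'>0$ by Lemma~\ref{tails}. By \eqref{cpl}, both tail
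events have positive probability.

\paragraph{The case $\phi_k\to\infty$.}
Now $|M_k|/s_k\to\infty$, while $|M_k-M_{k-1}|\le C\sqrt{v_k}\le Cs_k$. So $M_k$
eventually has constant sign. Passing to $\tilde\alpha$ if needed, we may assume
that $M_k\to\infty$. Then $b_k=\inf_{j\ge k}M_j$ for large $k$. By Chebyshev's
inequality $X_{\tau(k)}\to\infty$ in probability, so $\limsup X_n=\infty$ a.s.

\paragraph{Divergent series.}
For large $k\in\cK$, choose $j(k)\ge k$ with $M_{j(k)}=b_k$. Then
$s_{j(k)}\le b_k\le s_k\log^2s_k$, so that $s_{j(k)}^{0.95}\le1/\lambda_k$. Given
$n$, stop at the first $k\ge n$ in $\cK$ with $G_k\ge b_k+1/\lambda_k$. By
Proposition~\ref{test}(b), this time is finite with a probability that is bounded
below in $n$. By symmetry, $G_{j(k)}\ge G_k$ with conditional probability at least
$\frac12$. So, with positive probability, $G_j\ge M_j+s_j^{0.95}$ infinitely
often. By \eqref{cpl}, $\liminf X_n=-\infty$ on this event.

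\paragraph{Convergent series.}
We first note that a.s.
\begin{equation}\label{star}
G_k<M_{k-1}-2s_k^{0.95}\quad\text{for all large }k .
\end{equation}
For $k\in\cK$ this follows from Proposition~\ref{test}(a), because
$M_{k-1}\ge b_k-C/\lambda_k$ and $s_k^{0.95}\le1/\lambda_k$. For $k\notin\cK$ it
follows from Kolmogorov's strong law, which gives $G_k=o(s_k\log s_k)$.

Next we control the walk inside the pieces, by showing that a.s.
\begin{equation}\label{inside}
G_{k-1}+Y_k^*<M_{k-1}-s_k^{0.95}\quad\text{for all large }k .
\end{equation}
Since $\sum_{\rm small}v_k^2s_k^{-3.8}<\infty$, fourth moments give
$Y_k^*+|g_k|\le s_k^{0.95}$ for all large small indices. So \eqref{star} implies
\eqref{inside} for those.

Let $\mathcal G_k$ be generated by all variables with a small index and by the big
pairs up to index $k$. For big $k$, Lemma~\ref{piece}(iii) bounds the
$\mathcal G_{k-1}$-conditional probability that \eqref{inside} fails by
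\[
CP\big(G_k\ge M_{k-1}-s_k^{0.95}\mid\mathcal G_{k-1}\big)+C/L_k .
\]
The first terms are a.s.\ summable, by \eqref{star} and L\'evy's conditional
Borel--Cantelli lemma. The second terms are summable because
$1/L_k\le Cv_k\cdot v_k^{-5/4}\le Cv_ks_k^{-35/16}$. L\'evy's lemma now gives
\eqref{inside} for big indices too.

By \eqref{cpl} and \eqref{inside}, $X_n\ge(1-o(1))s_k^{0.95}$ for
$n\in[\tau(k-1),\tau(k)]$. Hence $X_n\to\infty$. \qed

\subsection{Proof of Corollary~\ref{C1}}

The indices outside $\cK$ contribute a finite amount to both series. For large
$k\in\cK$ we have $w_k=v_k\phi_k^2/s_k^2$. By the Berry--Esseen theorem,
$p_k=\bar\Phi(\phi_k)+O(s_k^{-\eta/2})$, where $\bar\Phi$ is the standard normal
tail. The errors, weighted by $w_k$, are summable. Finally,
$\phi^2\bar\Phi(\phi)\asymp\phi e^{-\phi^2/2}$ for $\phi\ge1$. \qed

\section{Proofs: The minimal cooling rate}\label{s:rate}

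Note that $c_*^2=2A^2/3\varsigma$.

\paragraph{Proof of Theorem~\ref{T2}(b).}
Let $\gamma\in[0,\frac12]$ be the index of regular variation. By
Theorem~\ref{T3}, $M_k$ is eventually monotone and has the sign of $\kappa_3$.
Karamata's theorem gives $v_k/s_k^2\asymp1/k$ and
\[
\phi_k^2\sim\frac{A^2}{\varsigma}\,\frac{1+4\gamma}{(1+\gamma)^2}\,\frac{k}{L_k^2}.
\]
For $\gamma=\frac12$ the right-hand side equals $2c_*^2k/L_k^2$. For
$\gamma<\frac12$ it exceeds a positive power of $k$. In both cases
$\phi_k^2\ge(2+\eta)\log\log k$ for some $\eta>0$ and all large $k$. So the series
in Corollary~\ref{C1} converges, and Theorem~\ref{T1}(b) gives the direction. \qed

\paragraph{Proof of Theorem~\ref{T2}(a).}
Choose $c_1>c_*$ such that $L_k\ge c_1\sqrt{k/\log\log k}$ for large $k$. Suppose
that $\cS<\infty$, so that $\phi_k\to\infty$. By H\"older's inequality,
$s_k\le|M_k|\le C\sum_{j\le k}L_j\le Ck^{3/4}s_k^{1/2}$. Hence $s_k$ and
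$\sum_{j\le k}L_j$ both lie between $ck^{3/2}/\log\log k$ and $Ck^{3/2}$.

\emph{Removing long pieces.} Call $j$ \emph{regular} if $L_j\le j^{0.6}$. Let
$x_k$ and $t_k$ be the sums of $L_j$ and of $L_j^4$ over the regular $j\le k$. The
other indices contribute at most $\sum_{j\le k}L_j^4j^{-1.8}=O(k^{1.2})$ to
$\sum_{j\le k}L_j$, and only $O(k^{0.6})$ of them lie in $[k/2,k]$. Therefore
\[
b_k\le(|A|+o(1))x_k,\qquad \log x_k=\tfrac32\log k+O(\log\log\log k),\qquad
t_k\ge k^{3-o(1)}.
\]
Drop the non-regular terms of $G_k$ by symmetry, and apply the Berry--Esseen
theorem to the rest. This gives
\begin{equation}\label{plow}
p_k\ge\tfrac12\bar\Phi\big((|A|+o(1))\,x_k/\sqrt{\varsigma t_k}\big)-k^{-1/4}.
\end{equation}

\emph{Finding good indices.} Fix $0<\eta<1-c_*^2/c_1^2$. Consider the range
$n\le\log j\le n+n^\eta$, and let $\theta$ be the maximum of $t_j/x_j^2$ over it.
Summing over the regular $j$ in this range, we have
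\[
\sum\frac{L_j}{x_j}=(\tfrac32+o(1))n^\eta,\qquad
\sum\frac1{L_j^2}\le(1+o(1))\frac{n^\eta\log n}{c_1^2},\qquad
\sum\frac{L_j^4}{x_j^2}\le(3+o(1))\theta n^\eta .
\]
The last bound uses summation by parts and
$1-x_j^2/x_{j+1}^2\le2\log(x_{j+1}/x_j)$. The Cauchy--Schwarz inequality gives
$\theta\ge(\frac34-o(1))c_1^2/\log n$. So, by \eqref{plow}, some $k$ in the range
has $p_k\ge n^{-c_*^2/c_1^2-o(1)}$.

Take $n=n_i$ with $n_{i+1}=n_i+2n_i^\eta$. Along the resulting indices $s_k$
eventually more than doubles at each step, and $\sum p_k=\infty$. This contradicts
Proposition~\ref{test}(a). \qed

\appendix

\section{Rate of convergence in the Sinai regime}\label{A}

We prove Theorem~\ref{T4}. The plan is to compute a generating function to leading
order in a complex sector, and then to extract its coefficients.

\subsection{The generating function}

Let $\mathbb H$ be the open right half-plane. For $1-z^2\notin(-\infty,0]$ put
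\[
\eps:=\sqrt{1-z^2}\in\mathbb H,\qquad \mathsf h(r):=\frac{r+\eps}{1+\eps r},\qquad
\Delta(r,r^*):=(1+\eps r)(1+\mathsf h(r)r^*)=1+\eps r+\eps r^*+rr^* .
\]
Since $\frac{1-\mathsf h(r)}{1+\mathsf h(r)}=\frac{1-\eps}{1+\eps}\cdot\frac{1-r}{1+r}$,
the map $\mathsf h$ sends $\mathbb H$ into a compact subset of $\mathbb H$. It is
therefore a strict contraction for the hyperbolic metric. So the recursion
\[
r_x=\rho_x\,\mathsf h(r_{x-1}),\qquad x\in\Z,
\]
has a unique solution in $\mathbb H$. This solution is stationary, depends only on
$(\omega(y))_{y\le x}$, and is holomorphic in $\eps\in\mathbb H$. Since
$\mathsf h(1/r)=1/\mathsf h(r)$, passing to the mirror law replaces $r_x$ by $1/r_x$.

Let $H_x$ be the hitting time of $x$, and put
\[
f_x:=\frac z{1+\eps r_x},\qquad \Pi_n:=f_0\cdots f_{n-1}.
\]
The recursion for $r_x$ is equivalent to
$f_x=z\omega(x)+z(1-\omega(x))f_{x-1}f_x$. Hence $f_x=E_x^\omega[z^{H_{x+1}}]$,
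first for $z\in(0,1)$ and then for $|z|<1$. Here $E^\omega_x$ is the quenched
expectation starting from $x$. For $q\in\R$ define
\[
c_n(q):=\sum_{x\ge1}e^{iq(x-1)}P(Z_n\ge x),\qquad
J(z,q):=(1-z)\sum_{n\ge0}z^nc_n(q).
\]
With $f_x':=E_x^\omega[z^{H_{x-1}}]$, the Markov property gives
\[
(1-z)\sum_nz^nP_0^\omega(Z_n\ge x)=\Pi_x\,\frac{1-f_x'}{1-f_{x-1}f_x'},\qquad x\ge1 .
\]
The variable $f_x'$ is independent of $(\omega(y))_{y<x}$. It is distributed as
$z/(1+\eps/r^*)$, where $r^*$ is an independent copy of $r_0$. Substituting, we get
\begin{equation}\label{J}
J(z,q)=z\sum_{n\ge0}e^{iqn}E\Big[\Pi_n\,\frac{1+\eps r^*/(1+z)}{\Delta(r_n,r^*)}\Big].
\end{equation}
Let $|z|=1$ and $z\ne\pm1$. Then $|f_x|$ is bounded away from $1$ uniformly in
$\omega$, because the hitting time takes each of the values $1$ and $3$ with
probability at least $c$. The $f_x$ are equicontinuous near such a point. So
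\eqref{J} continues analytically across it, with bounds that are uniform in $q$.

\subsection{A priori bounds}

Near $z=\pm1$ we work in the sector
\begin{equation}\label{sector}
|\arg\eps|\le\tfrac\pi4+\delta,\qquad K:=\log(1/|\eps|)\text{ large},
\end{equation}
where $\delta\in(0,\pi/12)$ is fixed in Lemma~\ref{green}. Let $a_x$ be the
logarithm of $r_x$ computed at the real parameter $|\eps|$, and let $\nu$ be its
law. The Schwarz--Pick lemma, applied to $\eps\mapsto r_x$, gives
\begin{equation}\label{pick}
|r_x|\asymp e^{a_x},\qquad |\arg r_x|\le|\arg\eps| .
\end{equation}
With $\ell(x):=\log(1+e^x)$, we have
\[
a_{x+1}=h(a_x)+\xi_{x+1},\qquad h(a):=a+\ell(-a-K)-\ell(a-K).
\]
The map $h$ is odd and increasing, and $|h(a)|\le\min\{|a|,K\}$. So $(a_x)$ is a
random walk in $[-K-\bb,K+\bb]$ that is pushed back near the two ends, which we call
the \emph{walls}. Writing $d=d(a):=K+\bb-|a|$, we have
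\begin{equation}\label{push}
|h(a)-a|\le\ell(|a|-K)\le\min\{Ce^{-d},\bb+1\}.
\end{equation}
For a function $g$ put $\bar g(a):=\langle g(a+\xi)\rangle$. Stationarity reads
$\nu(\bar g\circ h)=\nu(g)$. Taking $g(a)=a$ shows that the two walls push equally:
\[
\gamma:=\int_{a<0}(h(a)-a)\,d\nu=\int_{a>0}(a-h(a))\,d\nu=\tilde\gamma .
\]

\begin{lemma}[\bf Stationary law]\label{stat}
We have $\gamma=\sigma^2/4K+O(K^{-2})$ and, uniformly in $|t|\le K+\bb$,
\[
\nu([t,t+1])\le C/K,\qquad \nu((-\infty,t))=\frac{K+t}{2K}+O(1/K).
\]
\end{lemma}

\begin{proof}
The choice $g(a)=a^2$ gives $\sigma^2=\nu(|a-h|\,|a+h|)$. Since $|a+h|\ge|a|$, this
and \eqref{push} imply $\nu(|a-h|)\le C/K$. Take $g$ convex, with $|g'|\le1$ and
$g''\ge c$ on $[t-\bb,t+1+\bb]$. Then
$c\,\nu([t,t+1])\le\nu(\bar g-g)\le\nu(|a-h|)$, which is the bound on unit
intervals. As $|a+h|=2K+O(1+d)$, we now get $\sigma^2=4K\gamma+O(1/K)$. Finally,
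$g(a)=((t-a)^+)^2$ gives $\sigma^2\nu((-\infty,t))=2\gamma(t+K)+O(1/K)$.
\end{proof}

Define the measure $\mu(\cdot):=\sum_{n\ge0}E[|\Pi_n|;a_n\in\cdot\,]$. For $|z|>1$
the factors $|f_x|$ may exceed $1$. The proof of the next lemma compensates for this
with the change in $\arg r_x$.

\begin{lemma}[\bf Green function]\label{green}
If $\delta$ is small, then in the sector \eqref{sector}
\[
\mu([t,t+1])\le C(1+K+\bb-t),\quad |t|\le K+\bb,\qquad\text{and}\qquad
E|\Pi_n|\le CK(1-cK^{-2})^n .
\]
In particular, \eqref{J} is analytic in the sector, and
\begin{equation}\label{masses}
\mu(1)\le CK^2,\qquad \int_{a\le0}e^{-d/2}d\mu\le CK,\qquad
\int_{a\ge0}e^{-d/2}d\mu\le C .
\end{equation}
\end{lemma}

\begin{proof}
By conjugation we may assume $\arg\eps\ge0$. Put
$\vartheta_n:=\frac\pi2+\arg r_n\in(0,\pi)$, so that
\[
\vartheta_{n+1}-\vartheta_n=\arg(1+\eps/r_n)-\arg(1+\eps r_n).
\]
For $0\le\arg\zeta\le\frac\pi2+2\delta$ we have
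\[
\log|1+\zeta|+4\delta\arg(1+\zeta)=\int_0^1\re\frac{(1-4i\delta)\zeta}{1+u\zeta}\,du
\ge c_\delta\log(1+|\zeta|),
\]
because the argument of the fraction stays in a compact subset of
$(-\frac\pi2,\frac\pi2)$. Take $\zeta=\eps r_n$ and use \eqref{pick}. This gives
\begin{equation}\label{wind}
|f_n|\,e^{4\delta(\vartheta_{n+1}-\vartheta_n)}
\le\exp\big[-c_\delta\ell(a_n-K)+Ce^{-K}\big]\qquad\text{if }a_n\ge0 .
\end{equation}

\emph{A supersolution.} Let $B\ge1$ and $H:=K+\bb-t+B$. Define $\psi$ by
$\psi(K+\bb)=B$ and
\[
-\psi'(a)=\varrho(a)+H(a+2K)/K^2,
\]
where $\varrho$ is $0$ to the left of $t-2\bb-1$, is $1$ to the right of $t+2\bb+2$,
and is linear in between. On the state space $\psi$ is concave and decreasing, with
$B\le\psi\le CH$ and $|\psi'|\le C$. On $|a|\le0.6K$ we also have $|\psi'|\le CH/K$.
For large $K$ these constants do not depend on $B$ or $\delta$. By \eqref{push},
\begin{equation}\label{conc}
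\bar\psi(h(a))\le\psi(h(a))-\sigma^2H/2K^2-c\one_{[t,t+1]}(a).
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,-\frac13]$ and $1$ on
$[\frac13,\infty)$. Put
\[
\Psi_n:=\psi(a_n)\big[1+\chi(a_n/K)(e^{4\delta\vartheta_n}-1)\big].
\]
We claim that
\begin{equation}\label{super}
|f_n|\,E[\Psi_{n+1}\mid\omega(y),y\le n]\le\Psi_n-cH/K^2-c\one_{[t,t+1]}(a_n).
\end{equation}
Note that $\vartheta_{n+1}$ is known at time $n$. Errors of order $He^{-K/2}$ are
absorbed by the term $H/K^2$. There are three regions.
\begin{itemize}
\item If $a_n\le-K/2$, then $\chi=0$ at both times, $|f_n|\le1+Ce^{-K/2}$ and
$\psi(h(a_n))\le\psi(a_n)$. So \eqref{conc} gives the claim.
\item If $|a_n|\le K/2$, then $|f_n|-1$, $h(a_n)-a_n$ and
$\vartheta_{n+1}-\vartheta_n$ are $O(e^{-K/2})$. Since $\langle\xi\rangle=0$, the
variation of $\chi$ contributes at most $C\delta H/K^2$. For small $\delta$ this is
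beaten by \eqref{conc}.
\item If $a_n\ge K/2$, then $\chi=1$ at both times, and
$\psi(h(a_n))\le\psi(a_n)\exp[C\ell(a_n-K)/B]$. For $B\ge C/c_\delta$ the claim
follows from \eqref{wind} and \eqref{conc}.
\end{itemize}
Multiply \eqref{super} by $|\Pi_n|$, take expectations and sum over $n$. This gives
$\mu([t,t+1])\le CH$. Since $1\le\Psi_n\le CH$, iterating \eqref{super} gives the
bound on $E|\Pi_n|$.
\end{proof}

\subsection{The leading order}

For $t\in\R$ let $y=y_t$ solve
\[
\tfrac12\sigma^2y''(x)+ity(x)=-\tfrac12(1-x)\ \text{ on }[-1,1],\qquad y'(-1)=y(1)=0,
\]
and put $j(t):=\frac12\int_{-1}^1y$. With these boundary conditions, $d^2/dx^2$ is
self-adjoint and strictly negative. Hence $\|y\|_2\le C/(1+|t|)$, and
\begin{equation}\label{ybounds}
|y|+|y'|\le C,\quad |y''|+|y'''|\le C(1+|t|),\quad
|j(t)|\le\frac C{1+|t|},\quad |j'(t)|\le\frac C{(1+|t|)^2}.
\end{equation}
The function $j$ depends on $\alpha$ only through $\sigma$.

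\begin{lemma}\label{lead}
In the sector \eqref{sector}, uniformly in $q$,
\[
J(z,q)=\begin{cases}
K^2j(qK^2)+O\big((1+|q|K^2)K\big),& z\text{ near }1,\\
O\big(K^2+|1+z|^{-1}\big),& z\text{ near }-1 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $a^*$ be the real variable attached to $r^*$. We have $|1+w|\ge\frac12(1+|w|)$
for $|\arg w|\le\frac23\pi$. So \eqref{pick} gives, for $\Delta=\Delta(r_n,r^*)$,
\[
|\Delta|\ge c(1+e^{a_n+a^*}),\qquad |\Delta-1|\le Ce^{a_n+a^*}.
\]
It follows that $|\eps r^*/\Delta|\le Ce^{(a^*-K)/2}e^{-(a_n+K)/2}$. By
Lemmas~\ref{stat}--\ref{green}, the term with $\eps r^*$ in \eqref{J} is therefore
$O(|1+z|^{-1})$. It also follows that
$|1/\Delta-\one_{\{a_n+a^*<0\}}|\le Ce^{-|a_n+a^*|}$. Averaging over $r^*$ gives
\begin{equation}\label{Frough}
E[1/\Delta\mid\omega]=\frac{K-a_n}{2K}+O(1/K).
\end{equation}
This settles $z$ near $-1$, and also $z$ near $1$ when $t:=qK^2$ has $|t|>K$.

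For $|t|\le K$, extend $y_t$ beyond $[-1,1]$ by its second-order Taylor polynomials,
and put $\Xi(a):=K^2y_t(a/K)$. By \eqref{ybounds},
\[
\Xi(a)-e^{iq}\bar\Xi(a)=\frac{K-a}{2K}+O\Big(\frac{1+|t|}K\Big).
\]
The boundary conditions give $|\Xi'|\le C(1+|t|)(1+d)$ for $a\le0$, and
$|\Xi|+|\Xi'|\le CK(1+d)$ for $a\ge0$. Also $|f_n-1|\le Ce^{a_n-K}$. Hence
$f_n\bar\Xi(h(a_n))-\bar\Xi(a_n)$ is $O((1+|t|)e^{-d/2})$ for $a_n\le0$, and is
$O(Ke^{-d/2})$ for $a_n\ge0$. Insert these estimates into the telescoping identity
\[
\sum_{n\ge0}e^{iqn}E\big[\Pi_n\big(\Xi(a_n)-e^{iq}f_n\bar\Xi(h(a_n))\big)\big]=\nu(\Xi).
\]
By \eqref{masses} and \eqref{Frough}, we get $J(z,q)=\nu(\Xi)+O((1+|t|)K)$. Finally,
$\nu(\Xi)=K^2j(t)+O(K)$ by Lemma~\ref{stat}.
\end{proof}

\subsection{Proof of Theorem~\ref{T4}}\label{s:contour}

We may assume that $n$ is large.

\paragraph{Proof of (I).}
We use the closed contour that consists of
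\begin{itemize}
\item the arcs $|1\mp z|=1/n$, $|\arg(1\mp z)|\le(\pi+\delta)/2$;
\item the four segments $|\arg(1\mp z)|=(\pi+\delta)/2$, running from these arcs to
the circle $|z|=1+\eta$, with $\eta>0$ small and fixed;
\item the upper and lower arcs of that circle.
\end{itemize}
On the segments $|z|\ge1+c|1\mp z|$. Put $K_n:=L/2$. Cauchy's formula gives
\begin{equation}\label{cauchy}
c_n(q)-K_n^2j(qK_n^2)=\frac1{2\pi i}\oint\frac{J(z,q)-K_n^2j(qK_n^2)}{(1-z)z^{n+1}}\,dz .
\end{equation}
By \eqref{ybounds}, the derivative of $K\mapsto K^2j(qK^2)$ is $O(K)$, uniformly in
$q$. So near $1$ the numerator is $O((1+|q|K_n^2)K_n(1+\log(n|1-z|)))$, and this part
of the integral is $O((1+|q|K_n^2)K_n)$. By Lemma~\ref{lead}, the rest of the contour
contributes $O(1)$. Since
\[
E[e^{iqZ_n}]=1+(e^{iq}-1)c_n(q)+(e^{-iq}-1)\tilde c_n(-q),
\]
we obtain
\[
E[e^{itZ_n/K_n^2}]=1+it\big(j(t)-j(-t)\big)+O\big(|t|(1+|t|)/K_n\big).
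\]
By Proposition~\ref{SK}, the main term must equal $E[e^{4itV/\sigma^2}]$. This
proves (I).

\paragraph{Proof of (II) and (III).}
By mirror symmetry it suffices to bound $P(H_x\le n)$ for $x\ge1$. Take
$z=n/(n+1)$, so that $2K=L+O(1)$. Then
\[
P(H_x\le n)\le e\,E[\Pi_x]\le e\,E\Big[\exp\Big(-\sum_{0\le y<x}\ell(a_y-K)\Big)\Big].
\]
Let $S_j:=\xi_1+\dots+\xi_j$. The recursion for $a_y$ gives
\[
\sum_{i\le y<j}\ell(a_y-K)\ge S_j-S_i-L-C,\qquad i<j .
\]
On each block of length $\lceil L^2\rceil$ the right-hand side exceeds $1$ with
probability at least $c$, independently over the blocks. This gives (II).

The same inequality gives
\[
P(H_x\le n)\le e\,P\Big(\max_{i\le j\le x}(S_j-S_i)\le L+C+\log L\Big)+e/L .
\]
By the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT}, outside an event of probability
$O(1/L)$ the walk $S$ stays within $C\log L$ of $\sigma B$ up to time $L^3$, where
$B$ is a Brownian motion. By L\'evy's identity, the largest rise of $B$ on $[0,x]$
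has the law of $\max_{[0,x]}|B|$. So, for $x\le L^2\log^2L$,
\[
P(H_x\le n)\le C\exp\Big[-\frac{\pi^2\sigma^2x}{8(L+C\log L)^2}\Big]+\frac CL
\le Ce^{-\pi^2\sigma^2x/8L^2}+\frac CL .
\]
Larger $x$ are covered by monotonicity. This gives (III). \qed

\section{The mean displacement}\label{B}

We prove Theorem~\ref{T3}. We have $(1-z)\sum_nm(n)z^n=J(z,0)-\tilde J(z,0)$, and the
terms of order $K^2$ cancel in this difference. So we need the terms of order $K$.

Until Section~\ref{s:end}, $\eps=e^{-K}$ is real, $z=\sqrt{1-\eps^2}$, and
$K\to\infty$. Put
\[
f(a):=ze^{-\ell(a-K)},\qquad Qg(a):=f(a)\,\bar g(h(a)),\qquad F(a):=E[1/\Delta(e^a,r^*)].
\]
Then $\mu=\sum_n\nu Q^n$. By \eqref{J} and the proof of Lemma~\ref{lead},
\begin{equation}\label{basic}
\mu(g-Qg)=\nu(g),\qquad J(z,0)=\mu(F)+O(1).
\end{equation}
The expression
$(1+\eps r)\Delta(\rho\,\mathsf h(r),r^*)=(1+\eps r)(1+\eps r^*)+\rho(r+\eps)(r^*+\eps)$
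is symmetric in $r$ and $r^*$. Since $\rho\,\mathsf h(r^*)$ has the law of $r^*$, we
get, with $r=e^a$,
\begin{equation}\label{harm}
F(a)-QF(a)=E\Big[\frac{1+\eps r^*-z}{(1+\eps r)(1+\eps r^*)+\rho(r+\eps)(r^*+\eps)}\Big]
=O(e^{-K-a}).
\end{equation}
Further notation:
\[
\varphi(s):=\langle e^{s\xi}\rangle,\qquad \kappa:=\kappa_3/3\sigma^2,\qquad
\cL:=\{k\in\R:\varphi(ik)=1\}.
\]
Either $\cL=\{0\}$, or $\cL$ is a lattice (the \emph{arithmetic} case). For $k\in\cL$
we have $e^{ik\xi}=1$ a.s.

\subsection{The chain near one wall}

In the coordinate $x=a+K$, the chain near the lower wall converges to the
\emph{half-line chain} $x\mapsto\ell(x)+\xi$ on $[-\bb,\infty)$. This is the logarithm
of the affine recursion $R\mapsto\rho R+\rho$. We use the following theorem of
Babillot, Bougerol and \'Elie~\cite{BBE}. Consider a recursion $R_n=A_nR_{n-1}+B_n$
with i.i.d.\ coefficients, where $\log A_n$ is centred and non-degenerate,
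$|\log A_n|+\log^+|B_n|$ has a moment of order greater than $2$, and no point is
a.s.\ fixed. Then the invariant Radon measure is unique up to a constant factor.

For a measure $\lambda$ on $[-\bb,\infty)$ whose masses of unit intervals are bounded,
put
\[
W_\lambda(s):=\int(e^{s\ell(x)}-e^{sx})\,\lambda(dx),\qquad \re s<1 .
\]
Consider a family of such measures with a common bound on these masses, with
$W_\lambda'(0)\to1$, and whose vague limit points are invariant for the half-line
chain. By uniqueness, the family converges to the invariant measure $\nu_\infty$
normalised by $W_{\nu_\infty}'(0)=1$. Moreover, $W_\lambda\to W:=W_{\nu_\infty}$ locally
uniformly. Define
\[
\ww:=\tfrac12W''(0),\qquad \beta_k:=W'(ik),\quad k\in\cL .
\]

This argument applies to the shift of $\nu/\gamma$, by Lemma~\ref{stat}. It also
applies to the shift of $\mu/\gamma_\mu$, where
$\gamma_\mu:=\int_{a<0}(h(a)-a)\,d\mu$. Indeed, taking $g(a)=K-a$ in \eqref{basic}
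gives $\gamma_\mu=K+O(1)$. Lemma~\ref{green} then bounds the masses, and
\eqref{basic} shows that the limit points are invariant. By \eqref{push} and dominated
convergence, we conclude that
\begin{equation}\label{WK}
W_K(s):=\frac1\gamma\int_{a<0}\big(e^{s(h(a)+K)}-e^{s(a+K)}\big)\,d\nu\to W(s)
\end{equation}
locally uniformly on $|\re s|\le\frac12$. The same holds with $\mu,\gamma_\mu$ in
place of $\nu,\gamma$. Also $|W_K(s)|\le C|s|$ and $W_K'(0)=1$.

The constants $\ww$ and $\beta_k$ are not explicit. The next lemma says how they change
under the mirror, which is all we need.

\begin{lemma}[\bf Mirror identities]\label{sym}
We have $\ww-\tilde\ww=\kappa$. For $k\in\cL$ we have $W(ik)=0$,
$\beta_k=\tilde\beta_k$ and $|\beta_k|\le1$.
\end{lemma}

\begin{proof}
Let $y_0:=0$, $x_n:=y_{n-1}+\xi_n$ and $y_n:=\ell(x_n)$. Then
$y_n=S_n+\log\sum_{j=0}^ne^{-S_j}$. By time reversal, $y_n-S_n$ has the law of
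$\tilde y_n$. Therefore
\begin{equation}\label{exact}
E[y_n]=E[\tilde y_n],\qquad E[e^{iky_n}]=E[e^{ik\tilde y_n}],\quad k\in\cL .
\end{equation}
Let $N$ be independent with $P(N=n)=u(1-u)^{n-1}$, $n\ge1$, and let $u\downarrow0$.
Write $\nu_u$ for the law of $x_N$, and put $W_u:=W_{\nu_u}$ and
$\gamma_u:=W_u'(0)$. Then
\begin{equation}\label{reset}
\nu_u(g)=u\bar g(0)+(1-u)\nu_u(\bar g\circ\ell).
\end{equation}
For $g(x)=e^{sx}$ with $\re s\le0$, this gives
\begin{equation}\label{WH}
E[e^{sy_N}]\,\big(1-(1-u)\varphi(s)\big)=u\varphi(s)+W_u(s).
\end{equation}
Differentiating at $0$ gives $\gamma_u=uE[y_N]$. Since $y_n\ge\max_j(S_n-S_j)$, we have
$\gamma_u\ge c\sqrt u$.

Next take $g$ convex and non-increasing, vanishing near $\infty$, with $|g'|\le1$ and
$g''\ge c$ within distance $2\bb+1$ of $[t,t+1]$. By \eqref{reset},
$(1-u)\nu_u(\bar g\circ\ell-g)\le u\bb$. On the other hand,
$\bar g(\ell(x))-g(x)\ge c\one_{[t,t+1]}(x)-(\ell(x)-x)$. Hence
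$\nu_u([t,t+1])\le C\gamma_u$. By \eqref{reset}, the limit points of $\nu_u/\gamma_u$
are invariant. So $W_u/\gamma_u\to W$ locally uniformly.

Let $s_u<0$ solve $(1-u)\varphi(s_u)=1$. A Taylor expansion gives
\[
-1/s_u=\sigma/\sqrt{2u}-\kappa/2+o(1).
\]
By \eqref{WH}, $W_u(ik+s_u)=-u/(1-u)$ for every $k\in\cL$. In particular $W(ik)=0$. For
$k=0$ we get $\gamma_us_u(1+(\ww+o(1))s_u)=-u/(1-u)$, that is,
\[
E[y_N]=\gamma_u/u=\sigma/\sqrt{2u}+\ww-\kappa/2+o(1).
\]
Using \eqref{WH} at $s=ik$, we also get
\[
E[e^{iky_N}]=\frac{W_u(ik)-W_u(ik+s_u)}u+o(1)
=-\frac{s_u\gamma_u}u\,(\beta_k+o(1))+o(1)\to\beta_k .
\]
Since $\tilde\kappa=-\kappa$, the claims follow from \eqref{exact}.
\end{proof}

\subsection{The shape of \texorpdfstring{$F$}{F}}

Let $\hat\nu(s):=\int e^{sa}d\nu$. Stationarity gives
\begin{equation}\label{mellin}
\hat\nu(s)=\frac{\gamma\varphi(s)}{1-\varphi(s)}
\big[e^{-Ks}W_K(s)+e^{Ks}\tilde W_K(-s)\big],
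\end{equation}
where $\varphi/(1-\varphi)=-2\sigma^{-2}s^{-2}(1-\kappa s+O(s^2))$. Put
$\ww_K:=\frac12W_K''(0)$, so that $\ww_K\to\ww$. Letting $s\to0$ in \eqref{mellin} gives
\[
D:=\frac{\sigma^2}{2\gamma}=2K-\ww_K-\tilde\ww_K .
\]
Note that $\tilde D=D$. Put $t_*:=K-\ww_K+\kappa$, and let $\nu_0$ be the uniform law on
$[-t_*,D-t_*]$. Comparing Laurent expansions at $0$, we find
\begin{equation}\label{diff}
\hat\nu(s)-\hat\nu_0(s)=\frac sD\big[e^{-Ks}B_-(s)+e^{Ks}B_+(s)\big].
\end{equation}
Here $B_\pm$ are meromorphic on $|\re s|<\frac12$, with poles only at the non-zero roots
of $\varphi=1$. Away from these roots they are locally bounded, uniformly in $K$. Define
\begin{align*}
\Fl(a)&:=\frac{t_*-a}D,\\
\Fp(a)&:=-\frac1{2K}\sum_{k\in\cL\setminus\{0\}}\frac\pi{\sin(\pi ik)}
\Big[\frac{K+a}{2K}\beta_ke^{ik(a-K)}+\frac{K-a}{2K}\beta_{-k}e^{ik(a+K)}\Big],
\end{align*}
and $\Fe:=F-\Fl-\Fp$. Both $\Fl$ and $\Fp$ satisfy $\bar g=g$. By Lemma~\ref{sym}, $\Fp$
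is the same for $\alpha$ and $\tilde\alpha$.

\begin{lemma}\label{shape}
We have $|\Fe|\le C/K$ on the state space, and $\Fe=o(1/K)$ uniformly on
$\{d\ge\sqrt K\}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{Frough}. Put $\mathsf k(t):=1/(1+e^t)$. Then
\[
F(a)=\int\mathsf k(a+t)\,\nu(dt)+O(e^{-d}),\qquad
\Fl(a)=\int\mathsf k(a+t)\,\nu_0(dt)+O(e^{-d}).
\]
For $0<c_0<\frac12$ we have
$\mathsf k(t)=-\frac1{2\pi i}\int_{\re s=-c_0}\frac{\pi e^{st}}{\sin\pi s}\,ds$. So
\begin{equation}\label{inv}
F(a)-\Fl(a)=-\frac1{2\pi iD}\int\frac{\pi s}{\sin\pi s}
\big[e^{s(a-K)}B_-(s)+e^{s(a+K)}B_+(s)\big]ds+O(e^{-d}).
\end{equation}
The integral may be taken over any vertical line in $|\re s|<\frac12$, because the
bracket is analytic.

\emph{Non-arithmetic case.} Integrate over the imaginary axis. Split the integral with a
smooth cut-off that equals $1$ for $|s|\le R$ and $0$ for $|s|\ge R+1$. The functions
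$B_\pm$ have no poles on the axis. So one integration by parts bounds the part with
small $|s|$ by $C_R/(K(1+d))$. The other part is the integral against $\nu-\nu_0$ of a
function bounded by $Ce^{-R}/(1+(a+t)^2)$. By Lemma~\ref{stat} it is $O(e^{-R}/K)$. Let
$K\to\infty$ and then $R\to\infty$.

\emph{Arithmetic case.} Now $\varphi$ is periodic in the imaginary direction. For small
$c_0$, the only roots of $\varphi=1$ in $|\re s|\le c_0$ are the double roots $i\cL$. Start
from the line $\re s=-c_0$ and move the term with $B_-$ to $\re s=c_0$. The two line
integrals are $O(e^{-c_0d}/K)$. The residues picked up are
\[
\operatorname*{Res}_{s=ik}\frac{\pi e^{s(a-K)}}{\sin\pi s}\,
\frac{\gamma\varphi(s)W_K(s)}{1-\varphi(s)}
=-\operatorname*{Res}_{s=ik}\frac{\pi e^{s(a+K)}}{\sin\pi s}\,
\frac{\gamma\varphi(s)\tilde W_K(-s)}{1-\varphi(s)},\qquad k\in\cL\setminus\{0\},
\]
where the equality holds because $\hat\nu$ is entire. Each residue is $e^{ika}$ times an
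affine function of $a$. Evaluate it at $a=K$ with the left-hand side, and at $a=-K$ with
the right-hand side. By \eqref{WK} and Lemma~\ref{sym}, the two values are
$-\frac{\pi}{D\sin(\pi ik)}(\beta_{\pm k}+o(1))$. They are also
$O((1+|k|)e^{-\pi|k|}/K)$, uniformly in $k$. So the residues add up to $\Fp+o(1/K)$.
\end{proof}

\subsection{A test function}

We construct an approximate solution of $g-Qg=F$, and insert it into \eqref{basic}. In
the variable $x:=t_*-a$, let
\[
\Xi(a):=\frac1{\sigma^2D}\Big[(D^2+2\kappa D)x-\kappa x^2-\tfrac13x^3\Big].
\]
Then $\Xi-\bar\Xi=\Fl$ exactly. With $\chi$ as in the proof of Lemma~\ref{green}, put
$\theta(a):=\sigma^{-2}D^2\chi(a/K)$ and
\[
\mathcal Cg(a):=\big\langle(\theta(a+\xi)-\theta(a))\,g(a+\xi)\big\rangle,\qquad
\mathcal H(g):=\nu(\theta g)+\mu(\mathcal Cg)+\mu(g).
\]

\begin{lemma}\label{main}
$\displaystyle \mu(F)=\frac{5D^2}{12\sigma^2}+\frac{4\kappa D}{3\sigma^2}
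+\mathcal H(\Fp)+\mathcal H(\Fe)+o(K)$.
\end{lemma}

\begin{proof}
Let $\Upsilon:=\Xi+\theta\,(F-\Fl)$. We compute $\Upsilon-Q\Upsilon$ in three regions.

\emph{The bulk.} For $|a|\le K/2$, both $f-1$ and $h(a)-a$ are $O(e^{-K/2})$. Since $F$ is
Lipschitz, \eqref{harm} gives $\bar F-F=O(e^{-K/2})$. Hence
\[
\Upsilon-Q\Upsilon=\Fl-\mathcal C(F-\Fl)+O(K^2e^{-K/2}).
\]
Outside this region $\mathcal C$ vanishes.

\emph{The upper wall.} For $a\ge K/3$ we have $\Upsilon=\sigma^{-2}D^2F+\Xi_1$, where
$\Xi_1:=\Xi-\sigma^{-2}D^2\Fl$ satisfies $|\Xi_1|+|\Xi_1'|\le C(1+d)^3$. So \eqref{harm}
gives $\Upsilon-Q\Upsilon=\Fl+O(e^{-d/2})$ for $a\ge K/2$. By \eqref{masses}, the error has
$\mu$-integral $O(1)$.

\emph{The lower wall.} For $a\le-K/2$ we have
\[
\Upsilon-Q\Upsilon=\Fl-[\bar\Xi(h(a))-\bar\Xi(a)]+O(K^2e^{-K}).
\]
Expand the bracket around $-K$, using $\Xi''=O(1)$ and $\Xi'''=O(1/K)$. By \eqref{WK} for
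$\mu$, its $\mu$-integral over this region equals
\[
\gamma_\mu\big[\bar\Xi'(-K)+(\ww+o(1))\bar\Xi''(-K)\big]+O(1)
=\gamma_\mu\big[\Xi'(-K+\ww)+o(1)\big].
\]
By Lemma~\ref{sym}, the point $a=-K+\ww$ corresponds to
$x=D+\tilde\ww_K-\ww+\kappa=D+o(1)$. Since $\Xi'$ vanishes at $x=D$, the integral is
$o(K)$.

\emph{Conclusion.} The identity $\mu(\Upsilon-Q\Upsilon)=\nu(\Upsilon)$ now reads
\[
\mu(F)=\nu(\Xi)+\mathcal H(F-\Fl)+o(K).
\]
Apply the differential operator $\Xi(\partial_s)$ to \eqref{diff} at $s=0$. Only
derivatives of $\Xi$ at $\pm K$ appear, and these are $O(K)$. So
$\nu(\Xi)=\nu_0(\Xi)+O(1)$. In the variable $x$, the law $\nu_0$ is uniform on an interval
of length $D$ with left end $2t_*-D=\tilde\ww_K-\ww_K+2\kappa=\kappa+o(1)$. Therefore
\[
\nu_0(\Xi)=\frac1D\int_0^D\Xi\,dx+\frac\kappa D\cdot\frac{2D^2}{3\sigma^2}+o(K)
=\frac{5D^2}{12\sigma^2}+\frac{2\kappa D}{3\sigma^2}+\frac{2\kappa D}{3\sigma^2}+o(K).
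\qedhere
\]
\end{proof}

\subsection{The remaining terms}

\begin{lemma}\label{err}
$\mathcal H(\Fe)=o(K)$.
\end{lemma}

\begin{proof}
The terms $\nu(\theta\Fe)$ and $\mu(\Fe)$ are $o(K)$ by Lemmas~\ref{stat}, \ref{green} and
\ref{shape}. For $\mu(\mathcal C\Fe)$ we use an energy estimate of Caccioppoli type. Let
\[
e_K:=\sup_{|a|\le K/2}|\Fe(a)|=o(1/K),\qquad g(a):=\chi_1(a/K)\Fe(a),
\]
where $\chi_1$ is smooth, equals $1$ on $[-0.4,0.4]$, and is supported in $[-0.45,0.45]$.
Put $\Gamma(a):=\langle(g(a+\xi)-g(a))^2\rangle$. On $|a|\le K/2$ we have
$\overline{\Fe}=\Fe+O(e^{-K/2})$. So the product rule for differences gives
\[
|g(\bar g-g)|\le Ce_K^2K^{-2}+Ce_KK^{-1}\sqrt\Gamma+O(e^{-K/2}).
\]
Moreover, $Q(g^2)-g^2=\Gamma+2g(\bar g-g)+O(e^{-K/2})$, and
$\mu(Q(g^2)-g^2)=-\nu(g^2)\le0$. Since $\mu(1)\le CK^2$, it follows that
\[
\mu(\Gamma)\le Ce_K^2+Ce_K\sqrt{\mu(\Gamma)}+O(K^2e^{-K/2}).
\]
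Hence $\mu(\Gamma)=o(K^{-2})$. Finally, $\bar\theta-\theta=O(1)$ and $\theta'=O(K)$, so that
$|\mathcal C\Fe|\le Ce_K+CK\sqrt\Gamma$. The Cauchy--Schwarz inequality gives
$\mu(|\mathcal C\Fe|)=o(K)$.
\end{proof}

\begin{lemma}\label{per}
$\mathcal H(\Fp)-\tilde{\mathcal H}(\Fp)=o(K)$.
\end{lemma}

\begin{proof}
Write $\Fp(a)=K^{-1}\sum_ke^{ika}y_k(a/K)$. The $y_k$ are affine, with coefficients that are
$O(e^{-\pi|k|})$ and that do not change under the mirror. Since $e^{ik\xi}=1$,
\[
\mathcal C\Fp(a)=\frac{D^2}{K^3}\sum_ke^{ika}\big(\chi'y_k'+\tfrac12\chi''y_k\big)(a/K)+O(K^{-2}).
\]
By dominated convergence, it suffices to prove the following. For each $k\in\cL$ and each
smooth $g$, the quantities
\[
\nu\big(e^{ika}g(a/K)\big),\qquad K^{-2}\mu\big(e^{ika}g(a/K)\big)
\]
change by $o(1)$ under the mirror.

Solve $\frac12\sigma^2y''=g$ with $y(\pm1)=0$, and put $U(a):=e^{ika}y(a/K)$. Then
$\bar U-U=K^{-2}e^{ika}g(a/K)+O(K^{-3})$. Expand $y$ to first order at each wall, and use
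\eqref{WK}. The identity $\nu(\bar U\circ h)=\nu(U)$ becomes
\[
\nu\big(e^{ika}g(a/K)\big)=\frac{\sigma^2}4
\big[y'(1)e^{ikK}\tilde\beta_{-k}-y'(-1)e^{-ikK}\beta_k\big]+o(1).
\]
In the identity $\mu(U-QU)=\nu(U)$ the upper wall contributes only $O(1/K)$, by
\eqref{masses}. So
\[
K^{-2}\mu\big(e^{ika}g(a/K)\big)=-\nu(U)-y'(-1)e^{-ikK}\beta_k+o(1).
\]
The term $\nu(U)$ is covered by the previous formula. Since $\beta_k=\tilde\beta_k$, the claim
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}\label{s:end}

Let $\mathcal M(z):=J(z,0)-\tilde J(z,0)$. Combine \eqref{basic} with
Lemmas~\ref{main}--\ref{per}, and recall that $\tilde D=D$ and $\tilde\kappa=-\kappa$. For real
$z\uparrow1$ this gives
\[
\mathcal M(z)=\frac{8\kappa D}{3\sigma^2}+o(K)=(A+o(1))\log\frac1{1-z}.
\]
By Lemma~\ref{lead}, $\mathcal M(z)=O(K)$ throughout the sector at $1$. So the holomorphic
functions $\zeta\mapsto\mathcal M(1-\zeta/n)/\log n$ are locally bounded on
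$\{|\arg\zeta|<\frac\pi2+\delta\}$, and they converge to $A$ on the positive axis. By Vitali's
theorem they converge to $A$ on the whole of this set.

On the contour of Section~\ref{s:contour},
\[
\frac{m(n)}{\log n}-A=\frac1{2\pi i}\oint\frac{\mathcal M(z)/\log n-A}{(1-z)z^{n+1}}\,dz .
\]
Near $1$, substitute $z=1-\zeta/n$. The integrand is then bounded by $Ce^{-c|\zeta|}/|\zeta|$ on
a path with $|\zeta|\ge1$, and it tends to $0$ pointwise. By Lemma~\ref{lead}, the rest of the
contour contributes $O(1/\log n)$. Hence $m(n)/\log n\to A$. \qed

\end{document}
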